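\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{appl}[theorem]{Application}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cc}{\widehat{c}_2}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}

\begin{document}

\title[Rank rigidity for automorphism groups]
{Rank rigidity for automorphism groups of Calabi--Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a strongly primitive group of automorphisms of a projective variety of Calabi--Yau type, acting on divisor classes semisimply and with infinite image. We prove that $G$ is virtually cyclic or virtually acylindrically hyperbolic, unless the action comes from an abelian variety. The proof rests on a characterization of torus quotients by real nef classes, in which no group appears.
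\end{abstract}

\maketitle

\section{Introduction}

All varieties are complex and projective. A normal variety $X$ is of {\em Calabi--Yau type} if $-(K_X+\Delta)$ is nef for some $\Q$-divisor $\Delta\ge0$ with $(X,\Delta)$ klt. Manifolds with $c_1=0$ are examples. We write $N^1(X)$ for the real N\'eron--Severi space, and $d_p(g)$ for the $p$-th dynamical degree of $g\in\Aut(X)$. Thus $d_1(g)$ is the spectral radius of $g$ on $N^1(X)$, and $g$ has positive entropy when $d_1(g)>1$.

Let $G\le\Aut(X)$. As in \cite{FZ}, we call $(X,G)$ {\em strongly primitive} if no finite-index subgroup of $G$ preserves a rational fibration $X\dashrightarrow B$ with $0<\dim B<\dim X$. A {\em torus quotient} is the quotient of an abelian variety by a finite group acting freely in codimension one. The pair $(X,G)$ is {\em Kummer} if $X$ is birational to a torus quotient on which a finite-index subgroup of $G$ acts by affine maps.

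Fu and Zhang \cite{FZ} proved that a strongly primitive group lives on a torus as soon as its continuous part is infinite and of infinite index. Their theorem does not address groups with finite continuous part. On K3 surfaces and hyperk\"ahler manifolds such groups act properly on a real hyperbolic space, whereas tori carry groups like $\mathrm{SL}_n(\Z)$. Our main result shows that higher rank behaviour characterizes tori.

\begin{theorem}\label{ThA}
Let $X$ be of Calabi--Yau type and $G\le\Aut(X)$. Suppose that
\begin{itemize}
\item[(1)] $N^1(X)$ is a semisimple $G$-module;
\item[(2)] the image of $G$ in $\GL(N^1(X))$ is infinite;
\item[(3)] $(X,G)$ is strongly primitive.
\end{itemize}
If $(X,G)$ is not Kummer, then a finite-index subgroup of $G$ is infinite cyclic or acylindrically hyperbolic, and $G$ contains no $\Z^2$ all of whose non-trivial elements have positive entropy.
\end{theorem}

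A group is acylindrically hyperbolic if it has a non-elementary acylindrical action on a Gromov hyperbolic space \cite{Os}. We do not assume that $G$ is finitely generated or that it preserves $\Delta$.

The main step concerns nef classes alone. For products of classes, $\equiv$ means equality after intersection with all products of divisor classes of complementary degree. The numerical dimension $\nu(\theta)$ of a nef class $\theta\in N^1(X)$ is the largest $r$ with $\theta^r\not\equiv0$. Nef classes $\theta_i$ are {\em independent} if $\prod\theta_i^{\nu(\theta_i)}\not\equiv0$. A nef class has {\em maximal nef dimension} if it is positive on every curve through a very general point. We write $\cc$ for the orbifold second Chern class.

\begin{theorem}\label{ThB}
Let $X$ be of Calabi--Yau type, and let $\theta_1,\dots,\theta_s$, with $s=2$ or $3$, be independent nef classes of maximal nef dimension. Put $r_i=\nu(\theta_i)$, $\theta=\sum\theta_i$ and $m=\sum r_i$. Then there is a birational contraction $X\dashrightarrow Y$ to a klt variety with $K_Y\equiv0$, to which the $\theta_i$ descend as nef classes, such that:
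\begin{itemize}
\item[(1)] If $s=2$, then for some number $c\ge0$,
$$\cc(Y)\,\theta_1^{r_1-1}\theta_2^{r_2-1}\equiv c\;\theta_1^{r_1}\theta_2^{r_2}.$$
\item[(2)] If $s=3$, or if $s=2$ and $c=0$, then $Y$ is a torus quotient. The contracted prime divisors $D$ are then exactly those with $\theta^{m-1}D\equiv0$.
\end{itemize}
\end{theorem}

\begin{remark}
(i) Dinh and Sibony \cite{DS} bounded the rank of a free abelian group of positive entropy by $n-1$, where $n=\dim X$. For rank $n-1$, Zhang \cite{Zh} obtained a torus quotient under minimality assumptions; for rank $n-2$ see \cite{HL}. Cantat and Zeghib \cite{CZ} classified the actions of lattices of rank $n-1$ on compact K\"ahler $n$-folds. In the setting of Theorem \ref{ThA}, rank two suffices in every dimension.

(ii) For hyperk\"ahler manifolds, hyperbolicity comes from the Beauville--Bogomolov form \cite{Og}. In general no such form is available, and $1/c$ serves as a substitute. K.~Xu \cite{Xu} obtains hyperbolicity for Calabi--Yau threefolds with $c_2\not\equiv0$ whose birational group acts cocompactly on the projectivized interior of the movable cone.

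(iii) Theorem \ref{ThA} is analogous to rank rigidity for divisible convex sets \cite{Is, Zi}, but assumes no cocompactness. Products of K3 surfaces show that (3) is necessary. A K3 surface with two irrational isotropic nef rays shows that $c$ can be positive.
\end{remark}

We give two applications. In the first, an arbitrary amenable normal subgroup takes the place of the continuous part in \cite{FZ}, and lattices are treated with no relation between rank and dimension.

\begin{appl}\label{Ap1}
Let $X$ be of Calabi--Yau type and let $G$ satisfy {\rm(2)} and {\rm(3)} of Theorem \ref{ThA}. Then $(X,G)$ is Kummer in each of the following cases.
\begin{itemize}
\item[(a)] Condition {\rm(1)} holds and $G$ has an infinite amenable normal subgroup of infinite index.
\item[(b)] $G$ is a quotient of an irreducible lattice in a connected semisimple Lie group of real rank $\ge2$, with finite centre and no compact factor.
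\end{itemize}
\end{appl}

The second produces an invariant Lorentzian form from a condition on one element.

\begin{appl}\label{Ap2}
In Theorem \ref{ThA}, suppose that $d_1(g)^2>d_2(g)$ for some $g\in G$. If $(X,G)$ is not Kummer, then a finite-index subgroup of $G$ maps with finite kernel onto a discrete subgroup of $\mathrm{PO}(1,k)$ for some $k$. In particular, $(X,G)$ is Kummer if $G$ has Kazhdan's property {\rm(T)}.
\end{appl}

We have not been able to remove the Calabi--Yau hypothesis or condition (1); see \S\ref{Rmk}.

\section{Proof of Theorems}

\subsection{}
In this subsection $X$ is a normal variety of dimension $n$ and $H$ is very ample. Let $\theta$ be nef with $m=\nu(\theta)\ge2$. We call a prime divisor $D$ {\em degenerate} if $\theta^{m-1}D\equiv0$.

\begin{lemma}\label{hodge} {\rm(cf.~\cite[\S3]{DS})}
\begin{itemize}
\item[(1)] Let $\Theta$ be a product of nef classes, and $\alpha,\beta$ nef. If $\Theta\alpha\not\equiv0$, $\Theta\beta\not\equiv0$ and $\Theta\alpha\beta\equiv0$, then $\Theta\alpha\equiv b\,\Theta\beta$ for some $b>0$.
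\item[(2)] Let $x$ be a non-zero nef class or a $\Q$-Cartier prime divisor, with $\theta^{m-1}x\equiv0$. If $j$ is maximal with $\theta^jx\not\equiv0$, then $x^2\theta^jH^{n-j-2}<0$.
\item[(3)] There are only finitely many degenerate divisors.
\end{itemize}
\end{lemma}

\begin{proof}
By the Hodge index theorem, the quadratic form defined by $n-2$ nef classes has at most one positive eigenvalue.

(1) We may assume $\deg\Theta\le n-2$. Let $B$ be a product of $n-2-\deg\Theta$ ample classes. For the form defined by $\Theta B$, the classes $\alpha,\beta$ are orthogonal, have non-negative squares and are not in the kernel. So they are proportional modulo the kernel. Hence the ratio $\Theta\alpha Bx/\Theta\beta Bx$ does not depend on the ample class $x$. It is symmetric in $x$ and the factors of $B$, so it is constant.

(2) The form $Q$ defined by $\theta^jH^{n-j-2}$ satisfies $Q(\theta)>0$, $Q(x,\theta)=0$ and $Q(x,H)>0$. Hence $Q(x)<0$.

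(3) We may assume $X$ smooth. A linear relation among degenerate divisors with the same $j$ gives a class $x\ne0$ represented by two effective combinations of them with no common component. Then $Q(x)\ge0$, whereas $Q(x)<0$ as in (2).
\end{proof}

\begin{lemma}\label{sesh}
Let $\theta$ be nef of maximal nef dimension, and $a$ a positive integer. There is $t_a>0$ such that every $\Q$-class $L$ with $L-H-t_a\theta$ nef has Seshadri constant $\varepsilon(L;x)>a$ on a dense open set of smooth points.
\end{lemma}

\begin{proof}
Let $Z$ be a subvariety of dimension $d\ge1$ through a very general point. Then $\theta H^{d-1}Z>0$. Those $Z$ with $H^dZ<(2ad)^d$ lie in finitely many numerical classes. So for large $t_a$ we have $L^dZ\ge(2ad)^d$ for all $Z$. By \cite[Theorem 3.1]{EKL}, $\varepsilon(L;x)\ge2a$ at very general $x$. The condition $\varepsilon(L;x)>a$ is open on the smooth locus.
\end{proof}

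The next proof uses the Mehta--Ramanathan degeneration of a hypersurface.

\begin{lemma}\label{bertini}
Suppose that $n>m$ and that $X$ has no degenerate divisor. Then a very general $W\in|2H|$ has no degenerate divisor.
\end{lemma}

\begin{proof}
Let $k$ be a countable algebraically closed field of definition for $X$, $H$ and a basis of $N^1(X)$. Take $W_1,W_2\in|H|$ and $W\in|2H|$ generic and independent over $k$. The union $\Sigma_i$ of the degenerate divisors of $W_i$ is defined over $\overline{k(W_i)}$, by Lemma \ref{hodge}(3).

Suppose that $W$ has a degenerate divisor. Then so do uncountably many members of the pencil spanned by $W$ and $W_1+W_2$. So there is a complete one-parameter family of $(n-2)$-cycles, with degenerate components, lying in the members of this pencil and sweeping out a prime divisor $D$ of $X$. A cycle lying in $W_1+W_2$ has a component $Z$, say in $\Sigma_1$. Let $y$ be a generic point, over $\overline{k(W_1,W_2,W)}$, of a component of $Z\cap W_2$. Then $y\notin W$, so $y$ is not a base point. A component of $D\cap W_2$ through $y$ has dimension $n-2$, hence is a component of one of our cycles. Thus $y\in\Sigma_2$.

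If $Z$ lay in a proper subvariety defined over $k$, it would be the section by $W_1$ of a prime divisor of $X$, and that divisor would be degenerate. So $Z$ is Zariski dense over $k$. By counting transcendence degrees, $y$ is generic in $Z$ over $\overline{k(W_1)}$, and $W_2$ is generic among the members of $|H|$ through $y$. Hence $(y,W_2)$ is generic over $k$ in the incidence variety of $(X,|H|)$. So $y$ is generic in $W_2$ over $\overline{k(W_2)}$, contradicting $y\in\Sigma_2$.
\end{proof}

\begin{lemma}\label{mmp}
Let $(X,\Delta)$ be $\Q$-factorial and klt with $K_X+\Delta\equiv0$, and let $\theta$ be nef with $\nu(\theta)\ge2$. There is a finite sequence $X\dashrightarrow Y$ of $\theta$-trivial log flips and divisorial contractions such that:
\begin{itemize}
\item[$(*)$] for every prime divisor $D$ and ample $\Q$-class $A$ on $Y$, the class $D+A+t\theta$ lies in the closed movable cone for $t\gg0$.
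\end{itemize}
Such a $Y$ has no degenerate divisor.
\end{lemma}

\begin{proof}
We use Shokurov's argument with lengths of extremal rays. Given $D$ and $A$ on $X$, put $B=\Delta+\epsilon D$ with $\epsilon>0$ rational and $(X,B)$ klt. Let $v_i$ be Cartier divisors forming a basis of the smallest rational subspace containing $\theta$. The coefficients of $\theta$ in this basis are $\Q$-linearly independent, so a $\theta$-trivial curve is $v_i$-trivial. Choose $\delta>0$ with all $\epsilon A\pm\delta v_i$ ample. Represent these classes and $\epsilon A$ by general $\Q$-divisors $A_i^\pm$ and $A_0$.

Run a $(K_X+B+A_0+t\theta)$-MMP with scaling. It ends with a minimal model \cite{BCHM}. We claim that all steps are $\theta$-trivial if $t$ is large. Suppose this holds up to some step. Then on the current model the $v_i$ are Cartier, $\theta$ is nef, and the boundaries $B+A_0$, $B+A_i^\pm$ are klt. Let $C$ be a curve of least degree in the next ray. By \cite{Ka},
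$$-2n\le(K+B+A_0)C<0,\qquad -2n\le(K+B+A_i^\pm)C.$$
Hence the integers $v_iC$ are bounded by $2n/\delta$ in absolute value. So $\theta C$ lies in a finite set independent of $t$ and of the step. As $t\,\theta C<2n$, the claim follows.

If no divisor is contracted, then $\epsilon(D+A)+t\theta$ is in the closed movable cone. Otherwise we start again from the new model, whose Picard number is smaller. This gives $(*)$.

Let $D$ be degenerate on $Y$, with $j$ as in Lemma \ref{hodge}(2). Then $(*)$ gives $(D+A)D\theta^jH^{n-j-2}\ge0$ for all ample $A$, contradicting that lemma.
\end{proof}

\subsection{}
In this subsection $Y$ is klt of dimension $n\ge2$, with $K_Y\equiv0$. It has quotient singularities on an open set $Y^\circ$ whose complement has codimension $\ge3$. Let $\mathcal Y\to Y^\circ$ be the associated smooth Deligne--Mumford stack. Choose a finite normal cover $\widehat Y\to Y$ which factors through $\mathcal Y$ over $Y^\circ$ \cite[Proposition 2.6]{Vi}. The pullback $\EE$ of $\Omega_{\mathcal Y}$ is a vector bundle outside codimension three, with torsion determinant. Up to the degree of the cover, $\cc(Y)$ is $c_2(\EE)$, evaluated on general complete intersection surfaces.

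We omit pullbacks of divisors from the notation. We fix a very ample $H$ on $Y$ with $\EE(H)$ globally generated. By \cite{Mi}, applied to the index one cover, $\EE$ is semistable for all products of nef classes of $Y$, and $\cc(Y)$ is non-negative on such products.

For a map from a smooth complete curve $C$ to $\widehat Y$, with image over $Y^\circ$, let $\mu(C)$ be the largest absolute value of a Harder--Narasimhan slope of $\EE|_C$. The letters $\kappa,\kappa'$ denote constants depending only on $n$.

\begin{lemma}\label{jets}
If the image of $C$ in $Y$ contains a smooth point $x$, then $\mu(C)\le\kappa\,(L\cdot C)/\varepsilon(L;x)$ for every ample $\Q$-class $L$.
\end{lemma}

\begin{proof}
Fix a rational number $0<a<\varepsilon(L;x)$. Take $q$ large and divisible, and put $k=aq$. Let $J$ be the pullback to $C$ of the bundle of $k$-jets of $qL$ on $\mathcal Y$. It has rank $R=\binom{n+k}{n}$ and a filtration with quotients $S^j\EE(qL)$, $0\le j\le k$. So $\deg J=Rq\,(L\cdot C)$. As $qL$ separates $k$-jets at $x$, the bundle $J$ is generically generated. Hence every subbundle has degree at most $\deg J$.

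Let $\mathcal N\subset\EE|_C$ be the maximal destabilizing subbundle. We may assume that its slope $\sigma$ is positive. The quotient $\mathcal Q$ has slope $\ge-n\sigma$, and $\mu(C)\le n\sigma$. The bundle $J$ is an invertible module over the algebra of $k$-jets of functions. Let $\mathfrak m$ be the augmentation ideal of this algebra, and $\mathfrak n\subset\mathfrak m$ the preimage of $\mathcal N\subset\mathfrak m/\mathfrak m^2$. Put $\delta=1/(4n+4)$ and $b=(1-\delta)k$. Then $\mathfrak n^bJ$ is a subbundle with graded pieces
$$S^i\mathcal N\otimes S^j\mathcal Q\,(qL),\qquad i+\lfloor j/2\rfloor\ge b,\quad i+j\le k.$$
Here $j\le2\delta k$ and $i\ge(1-2\delta)k$, so each piece has slope $\ge k\sigma/2$. The rank of $\mathfrak n^bJ$ is at least $\binom{n+\delta k}{n}\ge\delta^nR$. Thus $\delta^na\sigma/2\le L\cdot C$.
\end{proof}

The next lemma is an analogue, for real classes, of Wilson's criterion for a nef divisor on a Calabi--Yau threefold to define a fibration \cite{Wi}.

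\begin{lemma}\label{c2}
If $\theta$ is nef of maximal nef dimension and $r=\nu(\theta)$, then $\cc(Y)\,\theta^r\equiv0$.
\end{lemma}

\begin{proof}
We may assume $r\le n-2$. Take $a$ and $L$ as in Lemma \ref{sesh}. Let $S$ be a resolution of the preimage in $\widehat Y$ of a general complete intersection surface of class proportional to $L^rH^{n-r-2}$. Define $q$, $k=aq$, $R$ and the jet bundle $J$ on $S$ as above. As $J$ is generically generated, it contains $\OO_S^{\oplus R}$.

Put $M=K_S+2kH$. For large $q$ and $j\le k$, the bundle $S^j\EE(qL+M)$ has no higher cohomology, by Kawamata--Viehweg vanishing on $\PP(\EE(H))$. Therefore
$$\chi(J(M))=h^0(J(M))\ge R\,h^0(M)=R\,\chi(M).$$
We have $c_1(J)\equiv RqL$. Since $\mathrm{ch}_2(S^j\EE)=-\binom{n+j}{n+1}c_2(\EE)$, we also have
$$\frac{\mathrm{ch}_2(J)}{R}=\frac{q^2L^2}{2}-\frac{k(k+n+1)}{(n+1)(n+2)}\,c_2(\EE).$$
Apply Riemann--Roch, divide by $Rk^2$ and let $q\to\infty$. This gives
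$$\frac{\cc(Y)L^rH^{n-r-2}}{(n+1)(n+2)}\le\frac{L^{r+2}H^{n-r-2}}{2a^2}+\frac{2L^{r+1}H^{n-r-1}}{a}.$$
By continuity this holds for $L=H+t\theta$ with $t\ge t_a$. As $\theta^{r+1}\equiv0$, we may divide by $t^r$ and let $t\to\infty$, and then let $a\to\infty$. We get $\cc(Y)\theta^rH^{n-r-2}\le0$. The lemma follows from the non-negativity of $\cc(Y)$.
\end{proof}

\begin{lemma}\label{bog}
Let $\theta_1$ be nef of maximal nef dimension, with $r=\nu(\theta_1)$. There is a countable union $\mathcal B$ of proper subvarieties of $Y$ with the following property. Let $W\subset Y$ be a general complete intersection of very ample divisors, of dimension $d\ge3$ (possibly $W=Y$). Let $\Theta$ be a product of $d-3$ nef classes, at least $r-1$ of which equal $\theta_1$. If $N$ is an effective Cartier divisor on $W$ with no component in $\mathcal B$, then $\cc(Y)\,\Theta N\ge0$.
\end{lemma}

\begin{proof}
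By Lemmas \ref{sesh} and \ref{jets}, for each integer $a$ there are a number $t_a$ and a dense smooth open set $U_a\subset Y$ such that
\begin{equation}\label{slope}
\mu(C)\le\kappa\,(2H+t_a\theta_1)\cdot C/a
\end{equation}
for all curves $C$ as above which meet $U_a$. These curves also satisfy $\mu(C)\le\kappa\,H\cdot C$. Let $\mathcal B$ be the union of the complements of the $U_a$.

We follow Bogomolov's method of symmetric powers. Cut the preimage of $W$ in $\widehat Y$ by general members of multiples of ample $\Q$-classes close to the factors of $\Theta$. We get a normal threefold $T$, on which $\EE$ is defined outside a finite set. The divisor $N$ cuts out a Cartier divisor $S=\sum n_iZ_i$ on $T$. We write $^\circ$ for removal of that finite set.

Let $\FF_k$ be the reflexive extension of $S^k\EE$ to $T$. Write $S\sim A_1-A_2$ with $A_1,A_2$ general and very ample. By Riemann--Roch,
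$$\chi(\FF_k|_S)=\chi(\FF_k|_{A_1})-\chi(\FF_k(-S)|_{A_2})=-\frac{k^{n+1}}{(n+1)!}\,c_2(\EE)S+O(k^n).$$
The sheaves $\FF_k|_S$ and $\omega_S$ have no embedded points. So by duality
$$\chi(\FF_k|_S)\le h^0(S^\circ,S^k\EE)+h^0(S^\circ,S^k\EE^\vee\otimes\omega_S).$$
Both $\OO_S$ and $\omega_S$ have filtrations with $n_i$ quotients that are torsion-free of rank one on $Z_i$. Each quotient embeds in a line bundle $M$ on the normalization of $Z_i$, on which we now work.

Suppose that $Z_i^\circ$ is covered by complete curves $C$ with $\mu(C)\le\delta_iH\cdot C$. Then $S^k\EE\otimes M(-lH)$ has no sections on $Z_i^\circ$ for $l>\delta_ik+O(1)$. For each $l\ge0$, its restriction to a general member of $|H|$ has at most $\operatorname{rk}(S^k\EE)\,(\kappa kH^2Z_i+O(1))$ independent sections. The same holds for $\EE^\vee$. Summing over $l$ and letting $k\to\infty$, we obtain
\begin{equation}\label{bg}
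c_2(\EE)S\ge-\kappa'\sum n_i\,\delta_i\,H^2Z_i .
\end{equation}

Divide \eqref{bg} by the multiples used in the cutting, and let the ample classes tend to the factors of $\Theta$. Let $Z$ be the component of $N$ below $Z_i$.
\begin{itemize}
\item If $\Theta ZH^2=0$, take $\delta_i=\kappa$. The $i$-th term tends to $0$.
\item If $\Theta Z\theta_1H=0<\Theta ZH^2$, cut out the curves $C$ by $H$.
\item If $\Theta Z\theta_1H>0$, cut them out by ample classes tending to $\theta_1$.
\end{itemize}
In the last two cases $\theta_1C/HC\to0$; in the third this is because $\Theta\theta_1^2Z=0$. By \eqref{slope} we may then take $\delta_i\to0$. The lemma follows.
\end{proof}

We shall use the following results, where $\mathrm{Disc}(\FF)=2ec_2-(e-1)c_1^2$ for a sheaf $\FF$ of rank $e$.
\begin{itemize}
\item[(L)] \cite[Theorem 5.1]{La}. Let $\FF$ be torsion-free on a projective manifold of dimension $d$. Let $\Sigma$ be a product of $d-2$ nef classes, and $D$ a nef divisor with $D^2\Sigma>0$. For slopes with respect to $D\Sigma$,
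$$(D^2\Sigma)(\mathrm{Disc}(\FF)\Sigma)+e^2(\mu_{\max}-\mu)(\mu-\mu_{\min})\ge0.$$
The case of real classes follows by approximation from the ample cone, since $\mu_{\max}$ is subadditive in the polarization.
\item[(J)] \cite[Theorem C]{Ji}. Let $\theta$ be nef and big on a projective manifold of dimension $m$, and $\FF$ a reflexive $\theta^{m-1}$-polystable sheaf. Then $\mathrm{Disc}(\FF)\theta^{m-2}\ge0$. In case of equality, $\FF$ is locally free and projectively flat on the ample locus of $\theta$.
\item[(LT)] \cite{LT}. If $\cc(Y)H^{n-2}=0$, then $Y$ is a torus quotient.
\end{itemize}

\begin{lemma}\label{flat}
Let $\theta$ be nef with $m=\nu(\theta)\ge2$. If $Y$ has no degenerate divisor and $\cc(Y)\theta^{m-2}\equiv0$, then $Y$ is a torus quotient.
\end{lemma}

\begin{proof}
By (LT) we may assume $m\ge3$. Cut $Y$ successively by very general members of large even multiples of $H$, down to a variety $W$ of dimension $m$. Then $\theta|_W$ is big, and $W$ has no degenerate divisor by Lemma \ref{bertini}. Take a resolution $\widetilde Y$ of $\widehat Y$ on which $\EE$ extends to a vector bundle. Its first Chern class is supported over a set of codimension $\ge3$, and contributes to none of the numbers below. Let $\widehat W$, $\widetilde W$ be the preimages of $W$.

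We first show that $\EE|_{\widetilde W}$ is $\theta^{m-1}$-semistable. Let $Y'\supset D$ be two consecutive members of the flag in $\widetilde Y$, and put $\Sigma=\theta^{m-1}H^{\dim Y'-m-1}$ and $b=D^2\Sigma>0$. By induction, $\EE|_{Y'}$ is $D\Sigma$-semistable. Let $\mathcal Q$ be a torsion-free quotient of $\EE|_D$ of rank $\rho$, and $\FF$ the kernel of $\EE|_{Y'}\to\mathcal Q$. As $c_2(\EE)\Sigma=0$,
$$\mathrm{Disc}(\FF)\Sigma=2n\,c_1(\mathcal Q)\Sigma-\rho(n-\rho)b.$$
Since $\EE(-D)\subset\FF\subset\EE$, the slopes of $\FF$ lie in $[-b,0]$, and $\mu(\FF)=-\rho b/n$. Now (L) gives $c_1(\mathcal Q)\Sigma\ge0$, as required.

Let $\FF_i$ be the reflexive hulls of the Jordan--H\"older factors of $\EE|_{\widetilde W}$ (cf.~\cite{GKP}). The sheaf $\OO\oplus\bigoplus\FF_i$ is polystable and has $\mathrm{Disc}\cdot\theta^{m-2}\le0$. By (J), its endomorphism bundle is flat on the ample locus. Each $\FF_i$ is a direct summand of that bundle, so it has a holomorphic connection there. The complement of the ample locus is the null locus \cite{CT}, whose image in $\widehat W$ has codimension $\ge2$. In particular every $\FF_i$ has $H$-degree zero.

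The cotangent sheaf of $Y$ is $H$-polystable \cite{Gu}. By the Mehta--Ramanathan theorem and finite pullback, so is $\EE|_{\widehat W}$. Hence our filtration splits outside codimension two, and $\EE|_{\widehat W}$ has a holomorphic connection outside codimension two.

On a general complete intersection surface $S\subset\widehat W$, the sheaf $\EE$ is a vector bundle, and the connection extends with values in the reflexive hull of $\Omega^1_S$. So the trace of the square of the Atiyah class vanishes in $H^2(S,\omega_S)=\C$. That is, $c_2(\EE)S=0$. Now apply (LT).
\end{proof}

\subsection{Proof of Theorem \ref{ThB}}
After a small modification, $X$ is $\Q$-factorial. Independence gives $\nu(\theta)=m$.

We claim that $K_X\theta_i^{r_i}H^{n-r_i-1}\ge0$. Otherwise take general complete intersection curves $C$ with class close to the ray of $(H+t\theta_i)^{r_i}H^{n-r_i-1}$. For large $t$ we have $K_XC<0$, and $(H+t\theta_i)C/(-K_XC)$ stays bounded. By \cite{MM}, a very general point lies on rational curves whose $(H+t\theta_i)$-degree is bounded independently of $t$. These lie in finitely many classes, so one of them is $\theta_i$-trivial, a contradiction.

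Put $P=-(K_X+\Delta)$. By the claim, $P\theta_i^{r_i}\equiv\Delta\theta_i^{r_i}\equiv0$. Every monomial of degree $m-1$ in the $\theta_i$ is divisible by some $\theta_i^{r_i}$. So $P\equiv0$ by Lemma \ref{hodge}(2), and the components of $\Delta$ are degenerate. Let $Y$ be given by Lemma \ref{mmp}. Then $\Delta$ is contracted, so $Y$ is klt with $K_Y\equiv0$. The $\theta_i$ descend, because $\theta$-trivial curves are $\theta_i$-trivial, and they keep their properties. By Lemma \ref{c2},
\begin{equation}\label{van}
\cc(Y)\,\theta_i^{r_i}\equiv0\quad\text{for all }i.
\end{equation}

We prove (1). Put $\Theta=\theta_1^{r_1-1}\theta_2^{r_2-1}$, so that $\cc(Y)\Theta\theta\equiv0$. We may assume $m<n$. Let $W$ be a very general complete intersection of dimension $m+1$, of arbitrary very ample divisors on $Y$. Consider the linear form
$$\psi(x)=\cc(Y)\,\Theta\,x\,W\qquad(x\in N^1(Y)).$$
By Lemma \ref{bog}, $\psi\ge0$ on the movable cone. Since $\psi(\theta)=0$, property $(*)$ gives $\psi(D)\ge0$ for every effective divisor $D$ on $Y$.

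Every effective $\Q$-Cartier divisor on $W$ has the form $D|_W+N$, with $D\ge0$ on $Y$ and $N\ge0$ having no component in $\mathcal B$. Indeed, $W$ is very general with respect to the countably many subvarieties making up $\mathcal B$. So Lemma \ref{bog} gives $\psi(x)\ge0$ whenever $x|_W$ is big.

Now let $x\theta^mW>0$, and write $x=A-A'$ with $A,A'$ ample. On $W$,
$$(A+t\theta)^{m+1}-(m+1)(A+t\theta)^mA'=(m+1)\,t^mx\theta^m+O(t^{m-1}).$$
By Siu's inequality, $x+t\theta$ is big on $W$ for large $t$. Hence $\psi(x)\ge0$. A linear form which is non-negative on a half-space is a multiple of the form defining it. So $\psi(x)=c\,\theta_1^{r_1}\theta_2^{r_2}xW$ with $c\ge0$. As in Lemma \ref{hodge}(1), symmetry shows that $c$ does not depend on $W$. This proves (1).

In the cases of (2), we have $\cc(Y)\theta^{m-2}\equiv0$ by \eqref{van} and (1). For $s=3$ this holds because $m-2>\sum(r_i-1)$. By Lemma \ref{flat}, $Y=A/F$ is a torus quotient.

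It remains to see that a contracted divisor $D$ is degenerate. Its discrepancy over $Y$ is $\le0$, so its centre lies in the singular locus. Hence the centre is in the image of the fixed locus of some $\sigma\in F\setminus\{1\}$. On $A$ the $\theta_i$ are $\sigma$-invariant semipositive Hermitian forms whose ranks add. The splitting $T_0A=\ker(d\sigma-1)\oplus\operatorname{im}(d\sigma-1)$ is orthogonal for each of them. The second summand is tangent to a non-zero abelian subvariety, so no $\theta_i$ vanishes on it. Hence $\theta$ has rank $\le m-2$ on the first summand, and $D$ is degenerate. \qed

\subsection{}\label{limit}
Now let $(X,G)$ be as in Theorem \ref{ThA}, and assume that it is not Kummer. By \cite[Theorem 1.1]{FZ} on an equivariant resolution, together with the Fujiki--Lieberman theorem, $G$ acts on $N^1(X)$ with finite kernel. Passing to a finite-index subgroup, we assume that the Zariski closure $\mathbf G$ of its image in $\GL(N^1(X)\otimes\C)$ is connected. It is reductive by (1).

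A {\em minimal cone} is a minimal non-zero closed convex $G$-invariant subcone $\mathcal C$ of the nef cone. By compactness, every non-zero closed convex invariant subcone contains one.

\begin{lemma}\label{cones}
The span $V$ of a minimal cone $\mathcal C$ is irreducible. For each $g\in G$, some such $V$ has $d_1(g)$ as an eigenvalue of $g$.
\end{lemma}

\begin{proof}
Let $\pi$ be a non-zero equivariant projection of $V$, and $v$ an interior point of $\mathcal C$. For small $\epsilon>0$ we have $(1+\epsilon\pi)v\in\mathcal C$. The orbit of $v$ generates $\mathcal C$, so $1+\epsilon\pi$ preserves $\mathcal C$. Hence so does $\pi=\lim(1+\epsilon\pi)^k/(1+\epsilon)^k$. By minimality $\pi=1$.

By the Perron--Frobenius theorem, $g$ has a nef eigenvector with eigenvalue $d_1(g)$. This eigenvalue occurs in every irreducible summand of the module generated by that vector, and the module contains a minimal cone.
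\end{proof}

Let $\dim V\ge2$. By Benoist \cite[\S\S2--3]{Be}, $G$ contains elements which are {\em biproximal} on $V$, i.e.\ have a single, simple eigenvalue of largest modulus and likewise of smallest modulus. Moreover $\PP(V)$ has a unique minimal closed invariant subset $\Lambda$, the {\em limit set}. If $\dim V=1$, put $\Lambda=\PP(V)$. We represent points of $\Lambda$ by classes in $\mathcal C$.

By minimality, $\mathcal C$ is the convex cone over $\Lambda$, and the numerical dimension is constant on $\Lambda$. By proximality, $V_\C$ is irreducible and the Zariski closure of $\Lambda$ is the closed orbit $\mathbf G/\mathbf P\subset\PP(V_\C)$. Every non-empty open subset of $\Lambda$ is Zariski dense in it, since finitely many translates cover $\Lambda$.

Let $\Lambda_1,\dots,\Lambda_s$ be limit sets, possibly equal. Call a point of $\prod\Lambda_i$ {\em generic} if every multihomogeneous polynomial on $N^1(X)^s$ with rational coefficients which vanishes at it vanishes on $\prod\Lambda_i$. Generic points form a residual set.

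\begin{lemma}\label{generic}
No triple in $\Lambda_1\times\Lambda_2\times\Lambda_3$ is independent. Theorem \ref{ThB} applies to every generic independent pair in $\Lambda_1\times\Lambda_2$, and gives $c>0$.
\end{lemma}

\begin{proof}
Let $(\theta_i)$ be generic. A $\theta_i$-trivial curve is trivial for the whole span $V_i$ of $\Lambda_i$. Suppose that such curves cover $X$. Take Campana's quotient of $X$ by chains from finitely many complete families of $V_i$-trivial cycles, chosen so that the fibres have maximal dimension. This fibration is unique, hence $G$-equivariant. If its base were a point, $V_i$-trivial curves would span $N_1(X)$ \cite[IV.3.13.3]{Ko}, which is absurd. So it contradicts (3). Hence each $\theta_i$ has maximal nef dimension.

If some triple is independent, then so is a generic one. So if the lemma fails, Theorem \ref{ThB}(2) applies to a generic pair or triple. By genericity, the contracted divisors are those on which all monomials of degree $m-1$ vanish, for all points of $\prod\Lambda_i$. This set of divisors is $G$-invariant. So $G$ acts on $Y=A/F$ by isomorphisms in codimension one.

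We may choose $F$ without translations. Then $\pi_1(A)$ is characteristic in $\pi_1(Y_{\rm reg})$, so these maps lift to birational maps of $A$, which are affine. Thus $(X,G)$ is Kummer, a contradiction.
\end{proof}

For $g\in G$, a non-zero class has {\em rate} $\lambda$ if it is a sum of complex eigenvectors of $g$ with eigenvalues of modulus $\lambda$. Every accumulation point of a forward or backward $g$-orbit in projective space has a rate. In particular, $\Lambda$ contains classes whose rates are the largest and the smallest moduli of eigenvalues of $g$ on $V$.

\begin{lemma}\label{rates}
For each $g\in G$, at most two rates occur in the union of all limit sets.
\end{lemma}

\begin{proof}
Suppose that $\theta_1,\theta_2,\theta_3$ have distinct rates $\lambda_i$. Along some sequence $k\to\infty$ we have $\lambda_i^{-k}g^k\theta_i\to\theta_i$ for all $i$. Let $\Theta$ be a monomial in the $\theta_i$, with $\Theta\theta_i\not\equiv0$ and $\Theta\theta_j\not\equiv0$ for some $i\ne j$. Applying $g^k$ shows that $\Theta\theta_i$ and $\Theta\theta_j$ are not proportional. So $\Theta\theta_i\theta_j\not\equiv0$ by Lemma \ref{hodge}(1). By induction on the degree, $\prod\theta_i^{a_i}\not\equiv0$ whenever all $a_i\le\nu(\theta_i)$. This contradicts Lemma \ref{generic}.
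\end{proof}

\subsection{Proof of Theorem \ref{ThA}}
We keep the assumptions of \S\ref{limit}. The algebra spanned by $G$ in $\operatorname{End}(N^1(X))$ is semisimple, so its trace form is non-degenerate. As $G$ acts by integer matrices with finite kernel, we have:
\begin{itemize}
\item[$(\dagger)$] if $f_1,\dots,f_N\in G$ span this algebra, then every subset of $G$ on which the functions $g\mapsto d_1(f_ig)$ are bounded is finite.
\end{itemize}

\smallskip
{\em Step 1. There is no $\Z^2$ of positive entropy.}
Let $\Gamma$ be such a subgroup. The logarithms of the moduli of its joint eigenvalues are homomorphisms $\chi_j:\Gamma\to\R$. By integrality they embed $\Gamma$ discretely, so they span $\operatorname{Hom}(\Gamma,\R)$. Their sum, with multiplicities, is zero. So their convex hull has at least three vertices.

Each vertex is the unique largest $\chi_j$ on some element of $\Gamma$. By Lemma \ref{cones}, its generalized weight space meets a limit set. An element of $\Gamma$ on which three vertices take distinct values then contradicts Lemma \ref{rates}.

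\smallskip
{\em Step 2. The case where all minimal cones are rays.}
The logarithms of the characters of these rays take at most two values at each $g$. So there are at most two of them, say $\chi$ and $\chi'$. By Lemma \ref{cones}, $\log d_1=\max(\chi,\chi')\ge0$. By $(\dagger)$, the homomorphism $(\chi,\chi'):G\to\R^2$ has finite kernel and discrete image. The image misses the open negative quadrant, so it has rank one. Thus $G$ is virtually cyclic.

From now on, fix a minimal cone $\mathcal C$ with span $V$ of dimension $\ge2$. Let $\Lambda$ be its limit set, and $r$ the numerical dimension on $\Lambda$.

\smallskip
{\em Step 3. $G\to\PGL(V)$ has finite kernel and discrete image.}
Let $g$ be proximal on $V$, with extreme moduli of eigenvalues $\lambda_+>\lambda_-$. By Lemmas \ref{cones} and \ref{rates}, $\lambda_+=d_1(g)$ and $\lambda_-=d_1(g^{-1})^{-1}\le1$. So $d_1(g)\le\lambda_+/\lambda_-$.

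Proximal elements are Zariski dense. Indeed, for $f$ in a dense open set, $fg^k$ is proximal for all large $k$, and $f$ is in the Zariski closure of these elements. So we may take the $f_i$ in $(\dagger)$ proximal. If $h$ is close to the identity in $\PGL(V)$, then $f_ih$ is proximal with bounded ratio $\lambda_+/\lambda_-$. By $(\dagger)$ there are only finitely many such $h\in G$.

\smallskip
Fix a biproximal $g$, with attracting and repelling classes $\theta_+,\theta_-\in\Lambda$. Let $\varphi_\pm$ be the eigenfunctionals for the same eigenvalues, with $\varphi_\pm(\theta_\pm)=1$. They are non-negative on $\mathcal C$ and lie in the limit set $\Lambda^\vee$ of $V^\vee$. We have
\begin{equation}\label{mid}
\varphi_++\varphi_->0\quad\text{on }\mathcal C\setminus\{0\}.
\end{equation}
Otherwise $\Lambda\cap\{\varphi_+=\varphi_-=0\}$ is non-empty, closed and $g$-invariant, and contains a class with a third rate. We also need the dual of \eqref{mid}, and this is where the number $c$ is used.

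\smallskip
{\em Step 4. $\mathbf P$ is conjugate to its opposite.}
Let $\alpha$ be an interior point of $\mathcal C$, and $e=\nu(\alpha)$. Let $\Theta\not\equiv0$ be a product of classes of $\mathcal C$ with $\Theta\alpha\equiv0$. By Lemma \ref{hodge}(1) we can replace its factors by $\alpha$ one at a time, changing $\Theta$ only by a scalar. So $\Theta$ has degree $e$ and is proportional to $\alpha^e$. This argument is valid on every resolution of $X$. It follows that $\beta^e\equiv p(\beta)\alpha^e$ for $\beta\in V$, where $p$ is a form of degree $e$ that does not depend on the resolution. The group $\mathbf G$ preserves $p$ up to a character.

By the proof of Lemma \ref{rates}, $\theta_+$ and $\theta_-$ are independent. So every generic pair $(\theta_1,\theta_2)\in\Lambda^2$ is independent, and Theorem \ref{ThB} gives a model $Y$ for it. By genericity, all of $V$ descends to $Y$. There are only countably many possible $Y$, so one of them serves for a non-meagre, hence Zariski dense, set of pairs. Fix this $Y$ and an ample $H$ on it, and put
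\begin{align*}
P_1(\theta_1,\theta_2)&=\big(\beta\mapsto\cc(Y)\,\theta_1^{r-1}\theta_2^{r-1}\beta^{e-2r}H^{n-e}\big),\\
P_2(\theta_1,\theta_2)&=\big(\beta\mapsto\theta_1^{r}\theta_2^{r}\beta^{e-2r}H^{n-e}\big).
\end{align*}
These are polynomial maps with values in the forms on $V$. On our dense set of pairs, $P_2\ne0$ by the preceding paragraph, and $P_1=cP_2$ with $c>0$ by Lemma \ref{generic}. Hence $c$ extends to a non-zero rational section of $\OO(-1,-1)$ on $(\mathbf G/\mathbf P)^2$, regular where $P_2\ne0$.

Now $P_2$ is a multiple of a polarization of $p$, so its zero set is $\mathbf G$-invariant. Therefore the polar divisor $\mathcal D$ of $c$ is $\mathbf G$-invariant. Its class is $\OO(1,1)$ plus an effective class. Effective divisors on a homogeneous variety are nef, so $\mathcal D$ is ample. The complement of $\mathcal D$ is thus an affine $\mathbf G$-variety. By Matsushima's criterion, a closed orbit in it has a reductive stabilizer. This stabilizer is the intersection of two conjugates of $\mathbf P$. Two parabolic subgroups with reductive intersection are opposite, and Step 4 follows.

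Consequently the closed orbits in $\PP(V_\C)$ and $\PP(V_\C^\vee)$ are equivariantly isomorphic. The isomorphism identifies their unique minimal closed invariant subsets $\Lambda$ and $\Lambda^\vee$, and it identifies $\{\theta_\pm\}$ with $\{\varphi_\pm\}$. By \eqref{mid}, every non-empty closed $g$-invariant subset of $\Lambda$ contains $\theta_+$ or $\theta_-$. So every such subset of $\Lambda^\vee$ contains $\varphi_+$ or $\varphi_-$. Representing $\Lambda^\vee$ by functionals non-negative on $\mathcal C$, we conclude that
\begin{equation}\label{dual}
\varphi(\theta_++\theta_-)>0\quad\text{for all }\varphi\in\Lambda^\vee.
\end{equation}

\smallskip
{\em Step 5. Acylindrical hyperbolicity.}
Put $v_0=\theta_++\theta_-$. By \eqref{dual} there is an open neighbourhood $U$ of $v_0$ in $V$ with $\frac12\varphi(v_0)\le\varphi(v)\le2\varphi(v_0)$ for all $v\in U$ and $\varphi\in\Lambda^\vee$. Let $\Omega\subset\PP(V)$ be the image of the open convex cone generated by $GU$. It is $G$-invariant, and properly convex since $\Lambda^\vee$ spans $V^\vee$. For each $w$ in the closure of this cone there is $w_0\in\mathcal C$ with
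\begin{equation}\label{comp}
\tfrac12\varphi(w_0)\le\varphi(w)\le2\varphi(w_0)\quad\text{for all }\varphi\in\Lambda^\vee.
\end{equation}
The open segment $(\theta_+,\theta_-)$ lies in $\Omega$ and is an axis of $g$. It is the only axis, because $\varphi_+$ and $\varphi_-$ do not vanish on $\Omega$.

The supporting functionals of $\Omega$ at $\theta_+$ form a compact $g$-invariant subset of $\PP(V^\vee)$. None of them vanishes at $\theta_-$, since $v_0\in\Omega$. By biproximality, this subset is the single point $\varphi_-$. Likewise $\varphi_+$ is the only supporting functional at $\theta_-$.

Suppose that both segments $[\theta_+,w]$ and $[w,\theta_-]$ lie in $\partial\Omega$. Then $\varphi_\pm(w)=0$. By \eqref{comp} and \eqref{mid} we get $w_0=0$, hence $w=0$, which is absurd. So the axis of $g$ lies in no half triangle, i.e.\ $g$ is a rank one isometry in the sense of \cite{Is}.

By \cite[Theorem 1.4]{Is}, a discrete group of projective automorphisms of a properly convex domain which contains a rank one isometry is virtually cyclic or acylindrically hyperbolic. The image of $G$ in $\PGL(V)$ is discrete by Step 3. It is not virtually cyclic, being proximal and strongly irreducible. As the kernel is finite, $G$ is acylindrically hyperbolic. \qed

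\section{Proof of Applications}

\subsection{Proof of Application \ref{Ap1}}
In case (a), $G$ is not virtually cyclic, and every finite-index subgroup has an infinite amenable normal subgroup. An acylindrically hyperbolic group has no such subgroup \cite[Corollary 7.3]{Os}. So $(X,G)$ is Kummer by Theorem \ref{ThA}.

In case (b), finite-dimensional real representations of the lattice are semisimple, so (1) holds. Moreover, finite-index subgroups of $G$ have finite abelianization, and each of their normal subgroups is finite or of finite index. For these facts see \cite[Chapter IX]{Ma}. Acylindrically hyperbolic groups are SQ-universal \cite[Theorem 8.1]{Os}, so they have infinite normal subgroups of infinite index. Theorem \ref{ThA} again shows that $(X,G)$ is Kummer. \qed

\subsection{Proof of Application \ref{Ap2}}
Assume that $(X,G)$ is not Kummer, and use the notation of \S\ref{limit}, replacing $g$ by a power. The virtually cyclic case is clear. So by Step 2 we may assume that some minimal cone spans a space $V'$ of dimension $\ge2$.

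Then no minimal cone is a ray. Indeed, $[G,G]$ acts irreducibly on $V'$ and preserves a cone, so it contains an element proximal on $V'$. This element has determinant one on $V'$, so its extreme rates there differ from $1$. An invariant nef ray would add the rate $1$, contradicting Lemma \ref{rates}.

Choose $V$ as in Lemma \ref{cones}, and a class $\theta\in\Lambda$ of rate $d_1(g)$. Since $d_1(g)^2>d_2(g)$, we have $\theta^2\equiv0$. So the numerical dimension is $1$ on $\Lambda$. By Lemma \ref{generic}, all triple products of classes in $V$ vanish. Thus the form $p$ of Step 4 is quadratic, and is a positive multiple of $\beta\mapsto\beta^2H^{n-2}$.

The form $p$ is non-degenerate because $V$ is irreducible. It has signature $(1,k)$ by the Hodge index theorem. By Step 3, $G$ maps with finite kernel onto a discrete subgroup of $\mathrm{PO}(p)=\mathrm{PO}(1,k)$. An infinite discrete subgroup of $\mathrm{PO}(1,k)$ does not have property (T). \qed

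\subsection{Remarks}\label{Rmk}
(i) The hypothesis on $X$ is used to reach a klt model with $K\equiv0$ on which the $\theta_i$ remain nef. Our argument does not cover arbitrary rationally connected varieties, nor groups which act only birationally on a Calabi--Yau model.

(ii) Semisimplicity is used in \S\ref{limit} and in the proof of Theorem \ref{ThA}, but not in Theorem \ref{ThB}. We do not know whether it follows from strong primitivity.

(iii) We expect the conclusion of Application \ref{Ap2} to hold without the assumption $d_1(g)^2>d_2(g)$, with $1/c$ the restriction of the Lorentzian form. This is not proved here.

\begin{thebibliography}{99}

\bibitem{Be} Y.~Benoist, Automorphismes des c\^ones convexes, Invent.\ Math.\ \textbf{141} (2000), 149--193.

\bibitem{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, Existence of minimal models for varieties of log general type, J.\ Amer.\ Math.\ Soc.\ \textbf{23} (2010), 405--468.

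\bibitem{CZ} S.~Cantat and A.~Zeghib, Holomorphic actions, Kummer examples, and Zimmer program, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ \textbf{45} (2012), 447--489.

\bibitem{CT} T.~Collins and V.~Tosatti, K\"ahler currents and null loci, Invent.\ Math.\ \textbf{202} (2015), 1167--1198.

\bibitem{DS} T.-C.~Dinh and N.~Sibony, Groupes commutatifs d'automorphismes d'une vari\'et\'e k\"ahl\'erienne compacte, Duke Math.\ J.\ \textbf{123} (2004), 311--328.

\bibitem{EKL} L.~Ein, O.~K\"uchle and R.~Lazarsfeld, Local positivity of ample line bundles, J.\ Differential Geom.\ \textbf{42} (1995), 193--219.

\bibitem{FZ} B.~Fu and D.-Q.~Zhang, A characterization of compact complex tori via automorphism groups, Math.\ Ann.\ \textbf{357} (2013), 961--968.

\bibitem{GKP} D.~Greb, S.~Kebekus and T.~Peternell, Movable curves and semistable sheaves, Int.\ Math.\ Res.\ Not.\ (2016), 536--570.

\bibitem{Gu} H.~Guenancia, Semistability of the tangent sheaf of singular varieties, Algebr.\ Geom.\ \textbf{3} (2016), 508--542.

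\bibitem{HL} F.~Hu and S.~Li, Free abelian group actions on normal projective varieties: submaximal dynamical rank case, Canad.\ J.\ Math.\ \textbf{73} (2021), 1057--1073.

\bibitem{Is} M.~Islam, Rank one Hilbert geometries, arXiv:\textbf{1912.13013}.

\bibitem{Ji} S.~Jinnouchi, The Kobayashi--Hitchin correspondence for nef and big classes, arXiv:\textbf{2603.10312}.

\bibitem{Ka} Y.~Kawamata, On the length of an extremal rational curve, Invent.\ Math.\ \textbf{105} (1991), 609--611.

\bibitem{Ko} J.~Koll\'ar, Rational Curves on Algebraic Varieties, Springer, 1996.

\bibitem{La} A.~Langer, Semistable sheaves in positive characteristic, Ann.\ of Math.\ \textbf{159} (2004), 251--276.

\bibitem{LT} S.~Lu and B.~Taji, A characterization of finite quotients of abelian varieties, Int.\ Math.\ Res.\ Not.\ (2018), 292--319.

\bibitem{Ma} G.~A.~Margulis, Discrete Subgroups of Semisimple Lie Groups, Springer, 1991.

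\bibitem{Mi} Y.~Miyaoka, The Chern classes and Kodaira dimension of a minimal variety, Adv.\ Stud.\ Pure Math.\ \textbf{10} (1987), 449--476.

\bibitem{MM} Y.~Miyaoka and S.~Mori, A numerical criterion for uniruledness, Ann.\ of Math.\ \textbf{124} (1986), 65--69.

\bibitem{Og} K.~Oguiso, Tits alternative in hyperk\"ahler manifolds, Math.\ Res.\ Lett.\ \textbf{13} (2006), 307--316.

\bibitem{Os} D.~Osin, Acylindrically hyperbolic groups, Trans.\ Amer.\ Math.\ Soc.\ \textbf{368} (2016), 851--888.

\bibitem{Vi} A.~Vistoli, Intersection theory on algebraic stacks and on their moduli spaces, Invent.\ Math.\ \textbf{97} (1989), 613--670.

\bibitem{Wi} P.~M.~H.~Wilson, Calabi--Yau manifolds with large Picard number, Invent.\ Math.\ \textbf{98} (1989), 139--155.

\bibitem{Xu} K.~Xu, Picard-rank bounds for Calabi--Yau threefolds and the Integral Anosov Conjecture, arXiv:\textbf{2611.30618} (version of 23 November 2026).

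\bibitem{Zh} D.-Q.~Zhang, $n$-dimensional projective varieties with the action of an abelian group of rank $n-1$, Trans.\ Amer.\ Math.\ Soc.\ \textbf{368} (2016), 8849--8872.

\bibitem{Zi} A.~Zimmer, A higher rank rigidity theorem for convex real projective manifolds, arXiv:\textbf{2001.05584}.

\end{thebibliography}
\end{document}
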